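\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{change}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{Num}[Thm]{}}
\renewcommand{\phi}{\varphi}
\newcommand{\proof}{\par\medskip\rm\emph{Proof. }}
\newcommand{\qed}{\ \hglue 0pt plus 1filll $\Box$}
\newcommand{\stars}{\begin{center}{*}\hspace{1cm}{*}\hspace{1cm}{*}\end{center}}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}\newcommand{\FF}{\mathbb F}\renewcommand{\SS}{\mathbb S}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
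\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}\newcommand{\fw}{\mathfrak w}
\newcommand{\fso}{\mathfrak{so}}\newcommand{\fsu}{\mathfrak{su}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Lie}{\mathrm{Lie}}\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\ad}{ad}
\begin{document}
\title{\bf Homogeneous compact geometries\\ and their rank one subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kramer and Lytchak that, with two
exceptions, every homogeneous compact geometry of irreducible spherical type and
rank at least $2$ with connected panels is equivariantly $2$-covered by the
building of a simple Lie group.
\end{abstract}

We reprove the classification of homogeneous compact geometries of irreducible
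spherical type. By Tits' work \cite{TitsLocal}, the question whether such a
geometry is $2$-covered by a building is decided in rank $3$, and the difficult
type is $\mathsf C_3$. The classification is due to Kramer-Lytchak \cite{KL}.
Their Theorem~A originally asserted that there is just one exception, which comes
from the polar action of $\SU(3)\times\SU(3)$ on the Cayley plane found by
Podest\`a-Thorbergsson \cite{PTh}. In that form the statement is false: an action
of $\SO(3)\times\mathrm G_2$ found by Gorodski-Kollross \cite{GK} gives a second
exception, which was added in the erratum \cite{KL2}. We prove the corrected
theorem.

Schillewaert-Struyve \cite{SS} gave algebraic models for the two exceptions and
showed that they are simply connected; see also Pasini \cite{Pasini}. Geometries
of type $\mathsf C_3$ coming from polar actions in positive curvature were
determined by Fang-Grove-Thorbergsson \cite{FGT2}, and those coming from polar
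foliations of irreducible compact symmetric spaces by Wiesendorf \cite{Wie}. Both
papers use an ambient Riemannian manifold. We know of no proof of the general
theorem other than \cite{KL,KL2}.
\stars
We start from the same earlier results as \cite{KL}. These are Tits' covering
theorems, the list of chamber-transitive compact groups in rank $2$ due to
Grundh\"ofer-Knarr-Kramer, and the following classification of buildings.

\smallskip\noindent\textbf{Theorem \cite{BS,GKK1,GKK2,GKVW}}
{\em A compact building of irreducible spherical type and rank at least $2$, with
connected panels and chamber-transitive topological automorphism group, is
topologically isomorphic to the building of a centerless noncompact simple Lie
group $S$. The identity component of its topological automorphism group is $S$.}

\smallskip
The geometries $\Delta_\RR$ and $\Delta_\CC$ in the main result are constructed
in \ref{Exceptions}.

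\smallskip\noindent\textbf{Theorem A (Kramer-Lytchak)}
{\em Suppose that a compact group acts continuously and chamber-transitively on a
compact geometry $\Delta$ with connected panels, of irreducible spherical type
and rank at least $2$. Then exactly one of the following holds.

(1) There are a noncompact simple Lie group $S$ with building $\widetilde\Delta$,
a compact chamber-transitive subgroup $K\subseteq S$, and a continuous
$K$-equivariant $2$-covering $\widetilde\Delta\to\Delta$.

(2) The type is $\mathsf C_3$, and $\Delta$ is isomorphic as a compact geometry
to $\Delta_\RR$ or to $\Delta_\CC$. Neither of these is $2$-covered by any
building.}

\smallskip
The proof in \cite{KL} constructs a universal compact geometry and then
determines, case by case, the diagram of the seven stabilizers of the faces of a
chamber, including their component groups and fundamental groups. We do not
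determine this diagram. Instead, we attach one subalgebra to each of the three
panels and show in \ref{Comparison} that a covering exists as soon as these
subalgebras act on the rank $2$ residues as they do in a building. Components and
fundamental groups are dealt with once, by a covering space argument. The three
subalgebras act in a standard way except in two situations, and each of these is
settled by a short Lie algebra computation. The exceptions are recognized by a
normal subgroup which fixes all points, so the Cayley plane is not needed.

Several ideas are borrowed. Recognizing a compact group from subgroups of rank
one and two, in the manner of Curtis-Tits and Phan, goes back to Borovoi
\cite{Bor} and Gramlich \cite{Gram}. From \cite{KL} we take the statement of
\ref{LieLemma}, the device of building a covering inside a product of two groups,
the role of the digon in the complex exception, and the argument which excludes
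that exception in higher rank. The use of bounded homotopies in \ref{Lifting} is
due to Lytchak \cite{Lyt} and Fang-Grove-Thorbergsson \cite{FGT1}. The models in
\ref{Exceptions} are those of \cite{SS}. What we need of all this is proved below.
\stars
Section~1 contains the combinatorics, and Section~2 shows that coverings by
buildings can be made continuous and equivariant. In Section~3 we list the
residues and the examples of type $\mathsf C_3$. This type is classified in
Section~4, and Theorem~A is deduced in Section~5.

\section{Geometries and coverings}

\begin{Num}\textbf{Conventions\ }
Geometries are thick and residually connected, and maps preserve types. A geometry
over $I$ has \emph{type} $M$, for a Coxeter matrix $M$, if the links of the
simplices of cotype $\{i,j\}$ are generalized $M_{ij}$-gons. We assume throughout
that $M$ is irreducible and spherical, of rank at least $2$. The chambers
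containing a simplex of cotype $J$ form a \emph{$J$-residue}, which we identify
with the link. Residues of rank $1$ are \emph{panels}. A \emph{$2$-covering} is a
map between the chamber sets which sends every residue of rank at most $2$
bijectively onto a residue of the same type.

Suppose that a group $G$ acts chamber-transitively on $\Delta$. We fix a chamber
$\gamma$ and write $R_J$ for its $J$-residue, $P_J$ for the stabilizer of $R_J$,
and $H$ for the stabilizer of $\gamma$. If $J$ is the disjoint union of $J'$ and
$J''$ and no bond joins them, then $R_J=R_{J'}\times R_{J''}$ and $P_J$ acts on
both factors \cite[6.1.3]{TitsLocal}. Induction along galleries shows that
subgroups of the $P_j$, $j\in J$, which are transitive on the respective panels
$R_j$ generate a group which is transitive on $R_J$.
\end{Num}

\begin{Thm}[Tits \cite{TitsLocal}]\label{Tits}
(a) A geometry is $2$-covered by a building if all its residues of type
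$\mathsf C_3$ and $\mathsf H_3$ are.

(b) Every $2$-covering of a building by a connected chamber system is an
isomorphism. Hence a $2$-covering $\rho:\widetilde\Delta\to\Delta$ by a building
is universal: if $g$ is an automorphism of $\Delta$ and $\gamma_1,\gamma_2$ are
chambers with $g\rho(\gamma_1)=\rho(\gamma_2)$, then $g$ has a unique lift
sending $\gamma_1$ to $\gamma_2$.
\end{Thm}

Put $X=\bigcup_{i\in I}P_i$. A \emph{move} on a word in $X^k$ replaces a block of
consecutive entries from some $P_i\cup P_j$ by a block from $P_i\cup P_j$ with
the same length and the same product.

\begin{Lem}\label{Moves}
There is a function $f$ such that at most $f(k)$ moves turn any word in $X^k$
either into $(h,1,\ldots,1)$ with $h\in H$, or into $(g_1,\ldots,g_s,1,\ldots,1)$,
where $g_\nu\in P_{i_\nu}-H$ and $i_1\cdots i_s$ is a nonempty reduced word.

\proof
By induction on $k$, it suffices to turn a word which is not yet of this form
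into one with last entry $1$, using boundedly many moves. If an entry lies in $H$,
or if two neighbors lie in the same $P_i$, we merge two entries and shift the
resulting $1$ to the end. Otherwise $\gamma,g_1\gamma,g_1g_2\gamma,\ldots$ is a
gallery of nonreduced type. By Tits' solution of the word problem
\cite[2.33]{AB}, boundedly many braid relations produce a type with two equal
neighbors. Each braid relation is realized by a move. Indeed, the ends of a
gallery of type $iji\cdots$ and length $M_{ij}$ are also joined by one of type
$jij\cdots$. The latter comes from a block, whose product can be adjusted by
multiplying its last entry by an element of $H$.
\qed
\end{Lem}

In particular, if $\ell$ is the maximal length of a reduced word and
$J\neq\varnothing$, then every element of $P_J$ is a product of $\ell$ elements of
$\bigcup_{j\in J}P_j$.

\section{Compact geometries}

A geometry is \emph{compact} if its vertex set has a compact Hausdorff topology
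for which the simplices of each type form a closed set of tuples. By a
\emph{homogeneous compact geometry} $(G,\Delta)$ we mean a compact geometry with
connected panels, together with a faithful, continuous and chamber-transitive
action of a compact group. Residues inherit this structure. A subscript $\gamma$
denotes the stabilizer of $\gamma$ in a group or Lie algebra, and a Lie algebra
is called transitive if the corresponding connected group is.

\begin{Num}\textbf{Polygons\ }\label{Polygons}
Let $(C,R)$ be a homogeneous compact generalized $k$-gon, $k\geq3$. By
\cite{GKK1,GKK2}, $R$ is the building of a simple Lie group $S$ of real rank $2$,
so $k\in\{3,4,6\}$. The topological automorphism group of $R$ is open in
$\mathrm{Aut}(\Lie(S))$. Its maximal compact subgroups are conjugate, and we
choose one, $K$, containing $C$. Put $\fk=\Lie(K)$. We use three facts.

\smallskip
(a) $\Lie(C)$ contains $[\fk,\fk]$, unless it is conjugate to
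$\fso(2)\oplus\fg_2\subseteq\fso(2,7)$ or to
$\fso(2)\oplus\mathfrak{spin}(7)\subseteq\fso(2,8)$. See \cite{GKK2}, and also
\cite{EH}.

(b) An element of $K$ which fixes both panels of $\gamma$ pointwise is trivial.
Indeed, it commutes with a Cartan involution, so it fixes a chamber opposite
$\gamma$, and \cite[4.1.1]{TitsLNM} applies.

(c) The fundamental group of the chamber set is generated by loops in the two
panels of $\gamma$, since these contain the $1$-skeleton of the Bruhat cell
decomposition.

\smallskip\noindent
The analogs of (b) and (c) for digons are obvious.
\end{Num}

\begin{Lem}\label{LieLemma}
In a homogeneous compact geometry, $H$ acts faithfully on $\bigcup_iR_i$, and $G$
is a Lie group.

\proof
An element which fixes all panels of a chamber pointwise fixes its rank $2$
residues pointwise, by \ref{Polygons}(b). These contain all panels of the adjacent
chambers, so the element is trivial by connectedness. Thus $H$ embeds into a
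product of groups $K$ as above and is a Lie group. If $M_{ij}\geq3$, then $P_{ij}$
is an extension of a Lie group by a closed subgroup of $H$. Hence all $P_i$ are
Lie groups. By \ref{Moves}, multiplication maps a finite product of them onto $G$.
So $G$ is locally connected, and by Sard's theorem its Lie quotients have bounded
dimension. A locally connected compact group of finite dimension is a Lie group
\cite[Ch.~IV]{MZ}.
\qed
\end{Lem}

We write $\fg,\fp_J,\fh$ for the Lie algebras of $G,P_J,H$, and view $R_J=P_J/H$
as a manifold.

\begin{Prop}\label{Lifting}
Let $(G,\Delta)$ be a homogeneous compact geometry, let
$\rho:\widetilde\Delta\to\Delta$ be a $2$-covering by a building, and let
$\widetilde G$ be the group of all lifts of elements of $G$. Then
$(\widetilde G,\widetilde\Delta)$ can be made into a homogeneous compact geometry
such that $\rho$ and $\widetilde G\to G$ are continuous, and such that
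$\widetilde P_J\to P_J$ is an isomorphism for $|J|\leq2$.

\proof
By \ref{Tits}(b), $\widetilde G$ is chamber-transitive and $\widetilde P_J\to P_J$
is bijective for $|J|\leq 2$. So the two groups have the same set $X$ and the same
moves. Let $Z_k\subseteq X^k$ consist of the words with product $1$ in
$\widetilde G$. A gallery of nonempty reduced type in a building is not closed.
By \ref{Moves}, $Z_k$ is therefore the set of words which are at most $f(k)$ moves
away from $(1,\ldots,1)$. Differing by a move is a closed relation on the compact
space $X^k$, so $Z_k$ is closed.

Give $\widetilde G$ the quotient topology of $X^\ell\to\widetilde G$. It is
compact, and it is Hausdorff because $Z_{2\ell}$ is closed. Because $Z_{3\ell}$
is closed, the map $(a,b)\mapsto ab^{-1}$ has a closed graph and is continuous.
The homomorphism to $G$ is continuous by construction, and each $\widetilde P_J$
is compact by the remark following \ref{Moves}. The spaces
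$\widetilde G/\widetilde P_J$ now make $\widetilde\Delta$ a compact geometry.
The map $\rho$ is continuous, and hence a homeomorphism on each panel.
\qed
\end{Prop}

\section{\boldmath Residues and examples of type $\mathsf C_3$}

The vertices of types $1,2,3$ in a $\mathsf C_3$ geometry are called
\emph{points}, \emph{lines} and \emph{planes}, with $M_{12}=3$ and $M_{23}=4$.
Buildings of this type are polar spaces, so in a building a line is determined by
its points.

For a polygon as in \ref{Polygons}, let $\fk_i\subseteq\fk$ be the stabilizer of
the panel $R_i$. Take the orthogonal complement in $\fk_i$ of the kernel of the
action on $R_i$, with respect to the Killing form of $\Lie(S)$. If $\dim R_i>1$,
pass to its commutator algebra. We call the result $\fs_i$. It is a
$K_\gamma$-invariant ideal of $\fk_i$ which is faithful and transitive on $R_i$.
The next two paragraphs record standard facts about the real forms of rank $2$,
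see \cite[Ch.~X]{He}.

\begin{Num}\textbf{Projective planes\ }\label{Planes}
These are the planes over $\RR,\CC,\HH,\OO$. The panels are spheres of dimension
$m=1,2,4,8$, and $\fk=\fso(3),\fsu(3),\fsp(3),\mathfrak f_4$. The subalgebras
$\fs_1,\fs_2\cong\fso(m+1)$ are the two standard $2\times2$ blocks. They generate
$\fk$, and $\fk_\gamma=0,\RR^2,\fsp(1)^3,\fso(8)$ equals
$(\fs_1)_\gamma+(\fs_2)_\gamma$. For $m=4$, the intersection $\fs_1\cap\fs_2$ is
one of the two simple ideals of $(\fs_2)_\gamma\cong\fso(4)$.
\end{Num}

\begin{Num}\textbf{Quadrangles and polar spaces\ }\label{Quadrangles}
We label the types by $2,3$ and put $m=\dim R_2$ and $n=\dim R_3$. The table lists
all quadrangles with $m\in\{1,2,4,8\}$; the third row stands for two mutually dual
ones. In all rows $\fs_2\cong\fso(m+1)$, and $\fs_3$ acts on $R_3=\SS^n$ in the
standard way. By $\fs$ we denote the subalgebra generated by $\fs_2$ and $\fs_3$.
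\[\small
\setlength{\arraycolsep}{4pt}
\begin{array}{l|l|l|l|l|l}
\Lie(S)&(m,n)&\fs&\fs_3&\fs_\gamma&\text{rank }3\\\hline
\fso(2,n+2)&(1,n)&\fso(2)\oplus\fso(n+2)&\fso(n+1)&\fso(n)&\fso(3,n+3)\\
\fso(2,m+2)&(m,1)&\fso(2)\oplus\fso(m+2)&\fso(2)&\fso(m)&(*)\\
\fso(5,\CC)&(2,2)&\fso(5)&\fso(3)&\RR^2&\fso(7,\CC),\fsp(6,\CC)\\
\fsu(2,r+2)&(2,2r+1)&\fsu(2)\oplus\fsu(r+2)&\fsu(r+1)&\RR\oplus\fsu(r)&\fsu(3,r+3)\\
\fsp(2,r+2)&(4,4r+3)&\fsp(2)\oplus\fsp(r+2)&\fsp(1)\oplus\fsp(r+1)&\fsp(1)^2\oplus\fsp(r)&\fsp(3,r+3)\\
\fso^*(10)&(4,5)&\fsu(5)&\fsu(3)&\fsu(2)^2&\fso^*(14)
\end{array}
\]
Here $r\geq1$ in the fourth row and $r\geq0$ in the fifth, and $(*)$ stands for
$\fsp(6,\RR)$, $\fsu(3,3)$, $\fso^*(12)$, $\mathfrak e_{7(-25)}$ if $m=1,2,4,8$,
respectively. The last column names a building of type $\mathsf C_3$ with the
given point residue. In a maximal compact subgroup of its group, the point
stabilizer induces all of $\fk$ on this residue. We note the following.

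\smallskip
(a) In every row $\fs_\gamma=(\fs_2)_\gamma+(\fs_3)_\gamma$.

(b) Apart from the two exceptions in \ref{Polygons}(a), where $(m,n)=(1,5)$ or
$(1,6)$, we have $\fs\subseteq\Lie(C)$. For in the first two rows $[\fk,\fk]$ is
not transitive, and in the others it equals $\fs$.

(c) In the second row $K_\gamma$ induces $\mathrm O(m)$ on $R_2$. In the last two
rows $(\fs_2)_\gamma$ acts nontrivially on $R_3$.

\smallskip
In the first and fourth rows, the vertices are the totally isotropic subspaces of
$\FF^2\oplus W$ for the form $|w|^2-|u|^2$, where $W=\RR^{n+2}$ or $W=\CC^{r+2}$.
These are the graphs of the isometric embeddings of nonzero subspaces of $\FF^2$
into $W$. If $\gamma$ is given by an inclusion $\FF^2\subseteq W$ and its
restriction to the first axis, then $\fs_2$ is the diagonal copy of $\fso(2)$ or
$\fsu(2)$.
\end{Num}

\begin{Num}\textbf{The two exceptional geometries\ }\label{Exceptions}
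For $\FF=\RR$ put $U=\mathrm{Pu}(\HH)$ and $W=\mathrm{Pu}(\OO)$, and for $\FF=\CC$
put $U=W=\CC^3$. These spaces carry inner products and cross products, the latter
conjugate-bilinear over $\CC$. The group $\mathrm{Aut}(U)\times\mathrm{Aut}(W)$ is
$\SO(3)\times\mathrm G_2$ or $\SU(3)\times\SU(3)$. We define $\Delta_\FF$ as
follows. Points are the $2$-dimensional subspaces of $U$. Lines are the isometric
embeddings of $1$-dimensional subspaces of $U$ into $W$. Planes are the isometric
embeddings $U\to W$ which preserve the cross product. A line is incident with the
points containing its domain and with the planes extending it, and all points are
incident with all planes.

The link of a plane is the projective plane of $U$, and the link of a line is a
digon. An isometric embedding of a $2$-dimensional subspace of $U$ extends to a
unique plane, so the link of a point is the quadrangle of $\FF^2\oplus W$. Thus
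$\Delta_\FF$ has type $\mathsf C_3$, with $(m,n)=(1,5)$ or $(2,3)$. The group
$\mathrm{Aut}(W)$ is transitive on orthonormal pairs, hence on planes. It follows
that a plane stabilizer in $\mathrm{Aut}(U)\times\mathrm{Aut}(W)$ projects onto
$\mathrm{Aut}(U)$. So the product is chamber-transitive, and $\Delta_\FF$ is a
homogeneous compact geometry.
\end{Num}

\section{\boldmath The classification in type $\mathsf C_3$}

The purpose of this section is to prove the following result.

\begin{Thm}\label{C3}
A homogeneous compact geometry of type $\mathsf C_3$ fails to be $2$-covered by a
building if and only if it is isomorphic to $\Delta_\RR$ or to $\Delta_\CC$.
\end{Thm}

\begin{Num}\textbf{Notation\ }\label{Notation}
Let $(G,\Delta)$ be of type $\mathsf C_3$ and let $\gamma$ consist of the point
$q$, the line $d$ and the plane $p$. Thus $P_{23}=G_q$, $P_{13}=G_d$ and
$P_{12}=G_p$. The factors of $R_{13}=R_1\times R_3=\SS^m\times\SS^n$ are the set
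of points on $d$ and the set of planes on $d$.

We have $\fp_{12}=\fl\oplus\fa$, where $\fa$ is the kernel on the projective
plane $R_{12}$ and $\fl$ is a simple ideal. Let $\fl_1,\fl_2\subseteq\fl$ be the
two blocks from \ref{Planes}. From now on $K,\fk,\fs,\fs_2,\fs_3$ refer to the
quadrangle $R_{23}$, and a bar denotes images under $\fp_{23}\to\fk$. Let $\fb$
be the kernel of this map, and let $\fu\subseteq\fp_3$ be the kernel of
$\fp_{13}$ on $R_1$. By \ref{LieLemma}, $\fb$ is faithful on $R_1$, that is,
$\fb\cap\fu=0$.
\end{Num}

\subsection{Two recognition lemmas}

\begin{Num}\textbf{Frames\ }
Let $\fl_3\subseteq\fp_3$ be an $H$-invariant subalgebra which is faithful and
transitive on $R_3$. Let $\fl_{ij}$ be the subalgebra generated by $\fl_i$ and
$\fl_j$. We call $(\fl_1,\fl_2,\fl_3)$ a \emph{frame} if, for all $i<j$,
\[
\fl_{ij}\text{ is faithful on }R_{ij}\qquad\text{and}\qquad
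(\fl_{ij})_\gamma=(\fl_i)_\gamma+(\fl_j)_\gamma .
\]
For $\fl_{12}=\fl$ this holds by \ref{Planes}. The frame is \emph{standard} if
$\bar\fl_2=\fs_2$ and $\bar\fl_3=\fs_3$, if $\fl_1$ acts trivially on the factor
$R_3$ of $R_{13}$, and if $\fl_3$ acts trivially on the factor $R_1$.
\end{Num}

\begin{Lem}\label{Comparison}
Let $(G,\Delta)$ and $(G',\Delta')$ be given with frames, and let $\Delta'$ be a
building. Suppose that there are isomorphisms $\phi_{ij}:R_{ij}\to R'_{ij}$ which
are diffeomorphisms, send $\gamma$ to $\gamma'$ and agree on the three panels.
Suppose that $\phi_{ij}$ carries the vector fields of $\fl_i$ and $\fl_j$ onto
those of $\fl_i'$ and $\fl_j'$, respectively. Then there is a $2$-covering
$\Delta'\to\Delta$.

\proof
Let $\phi$ be the union of the three maps. For $|J|=1,2$ it induces, by
faithfulness, isomorphisms $\fl_J\to\fl_J'$ which are compatible with inclusions.
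Let $\Lambda_J\subseteq G\times G'$ be the connected Lie subgroup whose Lie algebra
is the graph of this isomorphism. It is transitive on $R_J$, and
$\phi:R_J\to R_J'$ is $\Lambda_J$-equivariant. Put
\[
D=\{(h,h')\in H\times H'\mid \phi h=h'\phi\text{ on }R_1\cup R_2\cup R_3\}.
\]
The Lie algebra of $\Lambda_i$ consists of the pairs in $\fl_i\oplus\fl_i'$ whose
vector fields correspond under $\phi|_{R_i}$. Hence $D$ normalizes each
$\Lambda_i$, and so each $\Lambda_{ij}$. Also $(\Lambda_i)_\gamma\subseteq D$,
because the two rank $2$ residues containing $R_i$ together contain all three
panels.

\medskip\emph{Claim: $(\Lambda_{ij})_\gamma\subseteq D$.}\\
By the frame condition, $D$ contains the identity component of
$(\Lambda_{ij})_\gamma$. Hence
\[
\Lambda_{ij}/(\Lambda_{ij}\cap D)\longrightarrow
\Lambda_{ij}/(\Lambda_{ij})_\gamma=R_{ij}
\]
is a connected covering space. The orbits of the base point under $\Lambda_i$ and
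$\Lambda_j$ are sections over $R_i$ and $R_j$. By \ref{Polygons}(c) the covering
is surjective on fundamental groups, so it has one sheet. This proves the claim.

\medskip
Let $\Lambda$ be generated by $D$ and the $\Lambda_i$. Then $\Lambda/D$ is a
connected chamber system, whose $J$-residues for $|J|=1,2$ are the translates of
$\Lambda_JD/D=\Lambda_J/(\Lambda_J)_\gamma$. The orbit maps of $\gamma$ and of
$\gamma'$ are therefore $2$-coverings $\Delta\leftarrow\Lambda/D\to\Delta'$. The
second one is an isomorphism by \ref{Tits}(b).
\qed
\end{Lem}

The next lemma recognizes the exceptions.

\begin{Lem}\label{Flat}
Let $\fn\subseteq\fp_{23}$ be a simple ideal such that $\fn\cap\fp_3$ is transitive
on $R_3$. Suppose that $\iota:\fl\to\fn$ is a homomorphism with
$[x,y]=[\iota(x),y]$ for all $x\in\fl$ and $y\in\fn$. Let $L$ and $N$ be the simply
connected groups of $\fl$ and $\fn$, and form $N\rtimes L$ by means of $\iota$.
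Then $\Delta$ is the coset geometry of the compact group $N\rtimes L$ with respect
to $NL_q$, $N_dL_d$ and $N_pL$. It is not a building.

\proof
The group $N\rtimes L$ acts on $\Delta$, and is chamber-transitive since its panel
stabilizers are transitive. The normal subgroup $N$ fixes $q$, hence every point.
As $L$ fixes $p$, the stabilizers of $q$ and $p$ are as stated. If $gl$ fixes $d$,
with $g\in N$ and $l\in L$, then $l(d)$ and $d$ are lines of $p$ with the same
points. So both $l$ and $g$ fix $d$. Finally, $N$ acts nontrivially on the
quadrangle $R_{23}$. Thus it moves some line to a different line with the same
points.
\qed
\end{Lem}

\subsection{\boldmath The case $m\geq2$}

The isometry algebra of an $m$-manifold has dimension at most $\dim\fso(m+1)$. So
$\fp_{13}$ induces the same algebra on $R_1$ as $\fl_1$ does, and
\[
\fp_{13}=\ft\oplus\fu,\qquad\fp_3=\ft_q\oplus\fu,
\]
for a simple ideal $\ft\cong\fso(m+1)$, with point stabilizer $\ft_q\cong\fso(m)$.
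We call $(G,\Delta)$ \emph{twisted} if $\ft$ acts nontrivially on $R_3$. If it is
not twisted, then $\ft\subseteq\fp_1$ and hence $\ft=\fl_1$, since only one simple
ideal of $\fp_1$ acts nontrivially on $R_1$.

\begin{Lem}\label{Untwisted}
If $(G,\Delta)$ is not twisted, then it has a standard frame.

\proof
By \ref{Quadrangles}(b) we have $\fs\subseteq\bar\fp_{23}$. Only one simple ideal
of $\bar\fp_2$ acts nontrivially on $R_2$, so $\bar\fl_2=\fs_2$.

Next we show that $\fs_3\subseteq\bar\fu$. The ideals $\fs_3$ and $\bar\ft_q$ of
$\bar\fp_3$ commute, since one is faithful and the other trivial on $R_3$. So
$\fs_3$ has central image in $\bar\fp_3/\bar\fu$, which is a quotient of
$\ft_q$. This image vanishes if $\fs_3$ or $\ft_q$ is semisimple. There remains
the case $(m,n)=(2,1)$. Here $\dim\fu=\dim\fh\geq\dim\fl_\gamma=2=\dim\fk_3$,
so $\bar\fu=\fk_3$.

Let $\fl_3\subseteq\fu$ be the subalgebra mapping isomorphically onto $\fs_3$. It
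is $H$-invariant. The algebra $\fl_{13}=\fl_1\oplus\fl_3$ acts factorwise on
$R_1\times R_3$ and satisfies the frame conditions. By \ref{Quadrangles}(a), it
remains to show that $\fl_{23}\cap\fb=0$. For $i=2,3$ the ideals $\fl_i$ and $\fb$
of $\fp_i$ intersect trivially, so $\fl_{23}\cap\fb$ is central in the compact Lie
algebra $\fl_{23}$. If $n\geq2$, then $\fl_{23}$ is generated by semisimple
subalgebras and has no center. If $n=1$, then its center has dimension at most
$1$ and maps onto the $1$-dimensional center of $\fs$.
\qed
\end{Lem}

\begin{Prop}\label{Twisted}
If $(G,\Delta)$ is twisted, then $(m,n)=(2,3)$, and $\Delta$ is isomorphic to
$\Delta_\CC$ and is not a building.

\proof
As $\ft$ acts faithfully on $\SS^n$, we have $n\geq m$. By the table, $\fs_3$ has
a simple ideal which is transitive on $R_3$, namely $\fso(3)$ or $\fsu(r+1)$ if
$m=2$, and $\fsp(r+1)$ or $\fsu(3)$ if $m=4$, with $r\geq1$. Lift it to a simple
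ideal $\fv\subseteq\fp_3$. There is no nonzero homomorphism $\fv\to\fso(m)$, so
$\fv\subseteq\fu$ commutes with $\ft$. A vector field on $R_3$ which commutes with
$\fv$ is determined by its value at $\gamma$, and this value is fixed by
$\fv_\gamma$. The fixed space has dimension $3$ for $\fsu(2)$ on $\SS^3$ and for
$\fsp(r+1)$, and dimension at most $1$ otherwise. Since $\dim\ft=3$ for $m=2$ and
$\dim\ft=10$ for $m=4$, we conclude that $(m,n)=(2,3)$. We also see that $\ft$
does not fix $p$, so $\ft\neq\fl_1$.

Now $\fb$ embeds into $\fso(2)$. Hence $[\fp_{23},\fp_{23}]=\fsu(2)\oplus\fn$
with $\fn\cong\fsu(3)$, and $[\fp_3,\fp_3]=\fv=\fn\cap\fp_3$, and
$[\fp_{13},\fp_{13}]=\ft\oplus\fv$. We write $x=x'+x''$ according to
\[
\fl_1\subseteq\ft\oplus\fv\qquad\text{and}\qquad\fl_2\subseteq\fsu(2)\oplus\fn .
\]
Both maps $x\mapsto x''\in\fn$ are $\fh$-equivariant homomorphisms. They are
injective, because $\fl_1\neq\ft$ and because $\bar\fl_2=\fs_2$ is diagonal.
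Choose Chevalley generators $E_i,F_i,H_i\in\fl_i\otimes\CC$ of $\fl\otimes\CC$,
with $H_i\in\fh\otimes\CC$. By equivariance, $H_1$ and $H_2$ induce a Cartan
subalgebra of derivations of $\fn\otimes\CC$, for which the $E_i'',F_i''$ are root
vectors with coroots $H_i''$. Moreover
\[
[H_2'',E_1'']=[H_2,E_1'']=-E_1''.
\]
So the $E_i'',F_i'',H_i''$ are Chevalley generators of $\fn\otimes\CC$, and our
two maps extend to an isomorphism $\iota:\fl\to\fn$. The elements $H_1$ and
$H_1''$ act in the same way on these generators, so $H_1'$ centralizes $\fn$. In
\[
0=[E_1,F_2]=[E_1',F_2']+[E_1',F_2'']
\]
the two summands lie in the eigenspaces of $\ad H_1''$ for $0$ and $1$. Hence
$[E_1',F_2'']=0$. Thus $F_2''$ is a highest weight vector of weight $0$ for $\ft$,
and $\ft$ centralizes it. Together with its complex conjugate and $\fv$, it
generates $\fn\otimes\CC$. So $[\ft,\fn]=0$. Therefore $x-\iota(x)$ centralizes
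$\fn$ for $x\in\fl_1\cup\fl_2$, and \ref{Flat} applies.

We identify $N$ with $L=\SU(3)$ by $\iota$. The model in \ref{Quadrangles} shows
that $N_p=1$ and that $N_d$ is the connected subgroup with Lie algebra
$\fv=\iota(\fl_1)$. Nothing in the resulting coset geometry depends on $\Delta$,
so all twisted geometries are isomorphic. Finally, $\Delta_\CC$ is twisted, since
there $\fl_1$ acts on $R_3\cong\SU(2)$ by conjugation.
\qed
\end{Prop}

\subsection{\boldmath The case $m=1$}

Now $\fh$ acts trivially on the circles $R_1$ and $R_2$. Hence $\fh=\fa$, and
$\fh$ is faithful on $R_3$. It follows at once that $(\fl_1,\fl_2,\fp_3)$ is a
frame. We write $\fl_i=\RR x_i$, where $x_1,x_2\in\fl=\fso(3)$ generate rotations
of unit speed about perpendicular axes. These elements are unique up to sign. The
half turns $w_i=\exp(\pi x_i)$ lie in $H$ and centralize $\fh$, and
\[
\Ad(w_1)x_2=-x_2,\qquad\Ad(w_2)x_1=-x_1,\qquad(\ad x_1)^2x_2=-x_2 .
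\]

\begin{Lem}\label{RealStandard}
This frame is standard, unless $\bar\fp_{23}=\fso(2)\oplus\fg_2$.

\proof
If $\bar\fp_{23}=\fk$, then $\fh=\fso(n)$ acts on $T_\gamma R_3=\RR^n$. If
$\bar\fp_{23}=\fso(2)\oplus\mathfrak{spin}(7)$, then $\fh=\fsu(3)$ acts on
$T_\gamma R_3=\CC^3$. In both cases the centralizer $Z$ of $\fh$ in
$\mathrm{GL}(T_\gamma R_3)$ is abelian, and it contains the images of $w_1,w_2$.

The element $x_1$ acts on the factor $R_3$ and fixes $\gamma$. Its linearization
lies in $\Lie(Z)$ and changes sign under $w_2$, so it vanishes. Being a Killing
field, $x_1$ acts trivially on $R_3$. Similarly, consider the second component of
$\bar x_2\in\fk_2=\fs_2\oplus\fk_\gamma$. Since $\fk_\gamma=\fso(n)$ acts
faithfully on $T_\gamma R_3$, we may view it as an element of $\Lie(Z)$. It changes
sign under $w_1$, so it vanishes, and $\bar\fl_2=\fs_2$.

If $\bar\fp_{23}=\fk$, then $\bar\fp_3=\fk_3=\fs_3$. As $\fp_3$ fixes a point of
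the circle $R_1$, it acts trivially there, and the frame is standard. In the
other case, $\fs_2\subseteq\bar\fp_{23}$ would imply that $\mathfrak{spin}(7)$
contains the infinitesimal rotation of a single $2$-plane in $\RR^8$. Since
$\Spin(7)$ is transitive on $2$-planes, it would contain all of $\fso(8)$, which
is absurd.
\qed
\end{Lem}

\begin{Num}\textbf{\boldmath The invariant $\lambda$\ }\label{Lambda}
Suppose that $\fp_{23}=\fso(2)\oplus\fn$, with $\fn=\fg_2$ and $N=\mathrm G_2$. We
identify $R_{23}$ with the quadrangle of $\RR^2\oplus\mathrm{Pu}(\OO)$ in such a
way that $p$ maps the standard basis of $\RR^2$ to $(\boldsymbol i,\boldsymbol j)$,
and $d$ is its restriction to the first axis. Then $N_d=\SU(3)$ and $N_p=\SU(2)$,
with Lie algebras $\fp_3$ and $\fh$. The centralizer of $\fh$ in $\fn$ is a copy
of $\fso(3)$ which acts in the standard way on $\mathrm{Pu}(\HH)$. We fix elements
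$e_1,e_2$ in it which generate rotations of unit speed about $\boldsymbol i$ and
$\boldsymbol k$. The centralizer of $\fh$ in $\fp_3$ is then $\RR e_1$.

The element $x_2$ centralizes $\fh$ and fixes $p$, and its flow on
$R_2=\RR\mathrm P^1$ has period $\pi$. So its $\fn$-component is $\pm e_2$. The
element $x_1$ centralizes $\fh$ and normalizes $\fu=\fp_3$, on which it induces an
inner derivation. After choosing the signs of $x_1,x_2$ we have therefore
\[
x_1=y+\lambda e_1,\qquad x_2=z+e_2,\qquad\text{with}\qquad
[y,\fp_3]=0,\quad[z,\fn]=0,\quad\lambda\geq0 .
\]
\end{Num}

\begin{Lem}\label{TwoValues}
Either $\lambda=\frac13$, or $\lambda=1$ and $[y,\fn]=0$.

\proof
Fix an invariant inner product on $\fg$ and view $\fg$ as a module for
$N_d=\SU(3)$. We have $\fn=\fp_3\oplus\fm$ with $\fm\cong\CC^3$. Since
$(\fg_2,\fsu(3))$ is not a symmetric pair, $\fm\subseteq[\fm,\fm]$. Also
$e_2\in\fm$, because $e_2$ centralizes $\fh$ and is orthogonal to $e_1$. Let
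$\fw\subseteq\fg$ be the sum of all submodules isomorphic to $\fm$. A generator of
the center of $\SU(3)$ acts on $\fw$ as $\exp(\frac{2\pi}3J)$, for a complex
structure $J$. On the $\fh$-fixed vectors of $\fm$ we have $\ad e_1=\pm J$. We
choose the generator such that the sign is positive. Then $\ad e_1=J$ on all
$\fh$-fixed vectors of $\fw$.

The skew map $\ad y$ commutes with $\SU(3)$. So $\fw$ is an orthogonal sum of
submodules $\fw_\mu$, $\mu\in\RR$, with $\ad y=\mu J$ on $\fw_\mu$. Since $z$ is
fixed by $\SU(3)$, the $\fw$-component of $(\ad x_1)^2x_2=-x_2$ reads
$(\ad y+\lambda J)^2e_2=-e_2$. As $e_2$ generates the module $\fm$, we obtain
\[
\fm\subseteq\fw_{1-\lambda}\oplus\fw_{-1-\lambda}.
\]
The alternating form $\Omega(a,b,c)=\langle[a,b],c\rangle$ on $\fw$ is invariant
under $\exp(\frac{2\pi}3J)$. It is therefore of type $(3,0)+(0,3)$, that is,
$\Omega(Ja,b,c)=\Omega(a,Jb,c)=\Omega(a,b,Jc)$. Invariance under $\ad y$ now gives
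\[
\Omega(\fw_\mu,\fw_{\mu'},\fw_{\mu''})=0\qquad\text{unless}\qquad\mu+\mu'+\mu''=0 .
\]
But $\Omega$ does not vanish on $\fm$. So one of the numbers $-3\lambda\pm1$,
$-3\lambda\pm3$ is zero, and $\lambda\in\{\frac13,1\}$. If $\lambda=1$, then
$\fm\subseteq\fw_0\oplus\fw_{-2}$, and the last display shows that $\fw_{-2}$ is
orthogonal to $[\fm,\fm]\supseteq\fm$. Hence $\fm\subseteq\fw_0$ and $[y,\fn]=0$.
\qed
\end{Lem}

\begin{Prop}\label{G2}
If $\lambda=1$, then $\Delta$ is isomorphic to $\Delta_\RR$ and is not a building.
If $\lambda=\frac13$, then $\Delta$ is $2$-covered by the building of $\fso(3,8)$.

\proof
If $\lambda=1$, then \ref{Flat} applies, with $\iota(x_i)=e_i$. The groups $L_d$
and $L_q$ are the normalizers of $\RR x_1$ and $\RR x_2$ in $L=\SU(2)$. So all
geometries with $\lambda=1$ are isomorphic, and they are not buildings. For
$\Delta_\RR$, the subalgebra $\fn$ is an ideal of $\fg$. Then $y$ induces a
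derivation of $\fg_2$ which vanishes on $\fsu(3)$ and is therefore zero. Thus
$\fm\subseteq\fw_0$, which forces $\lambda=1$.

Let $\Delta'$ be the building of $\fso(3,8)$. The group $\Spin(7)$ is transitive
on the orthonormal triples in $\RR^8$, and the stabilizer of a unit vector is
$\mathrm G_2$. So $\SO(3)\times\Spin(7)$ is chamber-transitive on $\Delta'$, and we
are in the situation of \ref{Lambda}. By the first paragraph, $\lambda'=\frac13$.
Suppose that $\lambda=\frac13$ as well. Let $\phi_{23}$ come from the
identifications in \ref{Lambda}. It carries $\fp_3$ to $\fp_3'$, and $x_2$ to
$x_2'$, since $x_2$ is the only element of $\fp_2$ with $\fn$-component $e_2$. Let
$\phi_{12}$ be induced by the isomorphism $\fl\to\fl'$ with $x_i\mapsto x_i'$. The
two maps agree on $R_2$. Let $\phi_{13}$ be the product of their restrictions to
$R_1$ and $R_3$. It carries $\fp_3$ to $\fp_3'$. It also carries $x_1$ to $x_1'$,
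because in both geometries the flow of this element on $R_3=N_d/N_p$ is induced by
conjugation with $\exp(\frac s3e_1)$. Now apply \ref{Comparison}.
\qed
\end{Prop}

\subsection{Standard frames}

\begin{Prop}\label{Standard}
If $(G,\Delta)$ has a standard frame, then $\Delta$ is $2$-covered by a building.

\proof
Let $\Delta'$ be the building from \ref{Quadrangles} with the same point residue,
and let $G'$ be a maximal compact subgroup of its centerless simple group. By
\ref{Untwisted}, \ref{Twisted} and \ref{RealStandard}, it has a standard frame.
Choose a topological isomorphism $\phi_{23}:R_{23}\to R'_{23}$ carrying $K$ to
$K'$ and $\gamma$ to $\gamma'$. It carries $\fs_i$ to $\fs_i'$, hence $\fl_i$ to
$\fl_i'$, for $i=2,3$. In the same way choose $\psi:R_{12}\to R'_{12}$ carrying
$\gamma,\fl_1,\fl_2$ to $\gamma',\fl_1',\fl_2'$. On $R_2=\SS^m$ the map
$\sigma=\psi^{-1}\phi_{23}$ fixes $\gamma$ and normalizes the group $\SO(m+1)$
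induced by $\fl_2$. So $\sigma\in\mathrm O(m)$.

We want to extend $\sigma$ to an automorphism $\alpha$ of $R_{12}$ which
normalizes $\fl$. If $\det\sigma=1$, we find $\alpha$ in the connected group of
$\fl_2$. For $m\leq2$ the other component is accounted for by a diagonal sign
change or by complex conjugation. If $m\geq4$ and $n=1$, we can arrange
$\det\sigma=1$ by changing $\phi_{23}$, see \ref{Quadrangles}(c). There remains
the case $m=4$, $n>1$. One simple ideal of $(\fl_2)_\gamma\cong\fso(4)$ is
$\fl_1\cap\fl_2$. It acts trivially on $R_3$, and by \ref{Quadrangles}(c) the other
one does not. So both $\psi$ and $\phi_{23}$ carry it to $\fl_1'\cap\fl_2'$. Thus
$\sigma$ does not interchange the simple ideals of $\fso(4)$, and $\det\sigma=1$.

Now $\phi_{12}=\psi\alpha$ agrees with $\phi_{23}$ on $R_2$. Let $\phi_{13}$ be the
product of the restrictions of these maps to $R_1$ and $R_3$. Since $\fl_1$ and
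$\fl_3$ act on one factor each, the hypotheses of \ref{Comparison} hold.
\qed
\end{Prop}

\noindent\emph{Proof of Theorem \ref{C3}.}
Call $(G,\Delta)$ \emph{exceptional} if it is twisted, or if it is as in
\ref{Lambda} with $\lambda=1$. If it is not exceptional, then it is $2$-covered by
a building, by \ref{Untwisted}, \ref{RealStandard}, \ref{TwoValues}, \ref{G2} and
\ref{Standard}. By \ref{Twisted} and \ref{G2}, the geometries $\Delta_\RR$ and
$\Delta_\CC$ are exceptional, every exceptional geometry is isomorphic to one of
them, and no building is exceptional. Being exceptional depends only on the groups
$P_J$ with $|J|\leq2$, their inclusions, and their actions on the $R_J$. By
\ref{Lifting}, a building which $2$-covers an exceptional geometry would thus be
exceptional itself. So there is no such building.
\qed

\section{Higher rank and the proof of Theorem A}

\begin{Lem}\label{Higher}
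In a homogeneous compact geometry of rank at least $4$, no residue of type
$\mathsf C_3$ is exceptional.

\proof
Suppose that $R_{123}$ is exceptional, with the types labeled as before. Then
$n\in\{3,5\}$, so $R_3$ is not a panel of a projective plane. This excludes the
type $\mathsf F_4$. Hence the type is $\mathsf C_r$, and there is a node $0$ which
is joined to $1$ by a simple bond and is not joined to $3$. The algebra $\fp_{01}$
has a simple ideal $\fl^*\cong\fl$ which is transitive on the projective plane
$R_{01}$. It acts on both factors of $R_{013}=R_{01}\times R_3$.

If $(m,n)=(2,3)$, then $\fl^*\cong\fsu(3)$ acts trivially on $R_3=\SS^3$, for
dimension reasons. So the kernel of $\fp_{13}$ on $R_3$ is an ideal which is
transitive on $R_1$. Its image in the algebra induced on $R_{123}$ must contain
$\ft$. Thus $R_{123}$ is not twisted, a contradiction.

If $(m,n)=(1,5)$, then all panels of $\gamma$ other than $R_3$ are circles. So
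$\fp_{123}$ is faithful on $R_{123}$ and we may use the notation of \ref{Lambda}
in $\fg$. We have $\fp_{01}=\fl^*\oplus\fh$, and $x_1\in\fl^*$ because $x_1$
centralizes $\fh\cong\fsu(2)$. The chamber stabilizers in $\SO(3)$ are finite, so
$\fp_3$ is the kernel of $\fp_{013}$ on $R_{01}$. Hence $\fl^*$ acts on
$\fp_3\cong\fsu(3)$ by derivations which vanish on $\fh$. These form a
$1$-dimensional algebra, so the action is trivial. This gives $\lambda=0$, again a
contradiction.
\qed
\end{Lem}

\noindent\emph{Proof of Theorem A.}
Let $G$ be the compact group induced on $\Delta$. By \ref{C3}, the geometries
$\Delta_\RR$ and $\Delta_\CC$ are not $2$-covered by buildings, so (1) and (2)
exclude each other. Suppose that $\Delta$ is not one of these two. It has no
residue of type $\mathsf H_3$, since there are no pentagons in \ref{Polygons}. By
\ref{C3}, its proof and \ref{Higher}, all residues of type $\mathsf C_3$ are
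$2$-covered by buildings. By \ref{Tits}(a), there is a $2$-covering
$\rho:\widetilde\Delta\to\Delta$ by a building. By \ref{Lifting},
$\widetilde\Delta$ is a compact building with connected panels and a compact
chamber-transitive group $\widetilde G$, and $\rho$ is continuous and equivariant.
By the theorem quoted in the introduction, $\widetilde\Delta$ is the building of a
noncompact simple Lie group $S$, and $S$ contains the identity component $K$ of
$\widetilde G$. As the chamber set is connected, $K$ is transitive on it.
\qed

\end{document}
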